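\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\w}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fin}{\mathsf{FIN}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\rest}{\upharpoonright}

\title[Separating barrier sequential compactness]{Separating the classes of barrier
sequentially compact spaces with a scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

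\begin{abstract}
We give a short proof of a theorem of Corral, Guzm\'an, L\'opez-Callejas, Memarpanahi,
Szeptycki and Todor\v{c}evi\'c: under $\fb=\fc$, there is a $\cB$-sequentially compact
space that is not $\cC$-sequentially compact whenever the barrier $\cC$ is uniform and
has larger rank than $\cB$, and more generally whenever
$\fin^\cC\not\leq_K\cG_c(\cB)$. Our space is defined by an explicit formula from a scale,
so $\fb=\fd$ suffices, and it depends only on $\cC$. We also prove directly that the rank
condition and the Kat\v{e}tov condition agree for uniform barriers.
\end{abstract}

\maketitle

\section{Introduction}

Boja\'nczyk, Kopczy\'nski and Toru\'nczyk \cite{BKT} proved a form of Ramsey's theorem in
which the colors are points of a compact metric space and homogeneity is replaced by
convergence. Kubi\'s and Szeptycki \cite{KS} turned its conclusion into a topological
property, now called $n$-sequential compactness, and showed under \textsf{CH} that the
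property gets strictly stronger as $n$ grows. Corral, Guzm\'an and L\'opez-Callejas
\cite{CGL} reached the same conclusion from each of $\fb=\fc$,
$\diamondsuit(\fb)+\fd=\w_1$ and $\mathfrak{s}=\fb$.

In \cite{Six}, Corral, Guzm\'an, L\'opez-Callejas, Memarpanahi, Szeptycki and
Todor\v{c}evi\'c replaced $[\w]^n$ by an arbitrary barrier in the sense of Nash-Williams
\cite{NW}. Their main theorem says that, under $\fb=\fc$, some space is
$\cB$-sequentially compact and not $\cC$-sequentially compact whenever
$\fin^\cC\not\leq_K\cG_c(\cB)$. This condition holds if $\cC$ is uniform and
$\rho(\cB)<\rho(\cC)$, and for uniform barriers it is equivalent to that inequality. As a
consequence, the classes of $\alpha$-sequentially compact spaces are all different
\cite[5.13--5.16]{Six}. They build the space by a recursion of length $\fc$ through all
maps $\cB\to\cC$ and all infinite subsets of $\w$. They derive the Kat\v{e}tov condition
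by a double induction on the ranks with a fusion argument inside it. The remaining
statements rely on a long comparison argument for barriers
\cite[Proposition 2.20]{Six} and, for the equivalence, on Shoenfield's absoluteness
theorem.

This note proves all of these statements without those four ingredients. There are two
ideas. The first is to write the space down: for each function $h$ of a scale, take the
set of all $c\in\cC$ whose consecutive elements $m<n$ satisfy
\[
h(m)<n\leq h(h(m)).
\]
These sets already form the required almost disjoint family. The second is that a map on
a barrier, suitably restricted, extends continuously to the closure of the barrier in
$2^\w$. This one fact supplies the convergent restrictions in our space, and it also
yields the Kat\v{e}tov condition, because continuous maps between countable compact spaces
cannot raise rank. Along the way the hypothesis weakens from $\fb=\fc$ to $\fb=\fd$, which
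also covers the second hypothesis of \cite{CGL}.

Several parts of the argument have precedents. The plan of using an almost disjoint family
on $\cC$ that meets every $\cC|M$ and mostly avoids the sets in $\fin^\cC$ comes from
\cite{KS,CGL,Six}, and Lemma~\ref{sparse} is a variant of the Hechler tree lemmas of
\cite{Six}. Almost disjoint families made of the graphs of a $\leq^*$-increasing sequence
of functions are classical; see Nyikos \cite{Ny}. Continuous extensions of maps on
barriers were obtained, for certain metrizable targets, by Lopez-Abad and
Todor\v{c}evi\'c \cite{LT} and by Carroy and Pequignot \cite{CP}. Our
Theorem~\ref{extension} combines that point of view with the bounding argument used in
\cite{KS} and \cite[Theorem 4.2]{Six} for spaces of character less than $\fb$. None of
these results is assumed here.

Section~\ref{barriers} collects the elementary facts about barriers that we need.
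Section~\ref{extensions} contains the extension theorem. In Section~\ref{examples} we
define the space and compare the Kat\v{e}tov condition with the ranks.

We identify $k\in\w$ with $\{0,\dots,k-1\}$, and ``almost all'' means all but finitely
many. The cardinals $\fb$ and $\fd$ are the least sizes of an unbounded and of a
dominating family in $(\w^\w,\leq^*)$. Recall that $\fb$ is regular and
$\w_1\leq\fb\leq\fd\leq\fc$ (see \cite{Bl}).

Let $\cA=\{A_\xi:\xi<\kappa\}$ be an almost disjoint family of infinite subsets of a
countable set $D$. Its \emph{Franklin space} is
$\cF(\cA)=D\cup\{p_\xi:\xi<\kappa\}\cup\{\infty\}$ with the following topology. Put
$K_\xi=A_\xi\cup\{p_\xi\}$. Points of $D$ are isolated. A basic neighborhood of $p_\xi$ is
$K_\xi$ minus finitely many points of $D$. A basic neighborhood of $\infty$ is the whole
space minus finitely many points of $D$ and finitely many sets $K_\xi$. This space is
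compact Hausdorff and each $K_\xi$ is clopen. It is also sequentially compact: a one-to-one
sequence either converges to $\infty$, or has a subsequence inside some $K_\xi$, which
converges to $p_\xi$.

\section{Barriers and their trees}\label{barriers}

We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $s\sqsubset t$ if it is
a proper one. When $n$ lies above all elements of $s$, we write $s\conc n$ for
$s\cup\{n\}$. For $S\subseteq[\w]^{<\w}$ let
\[
S|M=\{t\in S:t\subseteq M\},\qquad S[s]=\{t\setminus s:s\sqsubseteq t\in S\},\qquad
S[n]=S[\{n\}].
\]

\begin{dfn}
A \emph{barrier} on $N\in[\w]^\w$ is a $\subseteq$-antichain $\cB\subseteq[N]^{<\w}$ such
that each infinite subset of $N$ has an initial segment in $\cB$. Its \emph{tree} $T(\cB)$
consists of all initial segments of members of $\cB$.
\end{dfn}

Unless we say otherwise, $N=\w$. The degenerate barrier $\{\emptyset\}$ is allowed only as
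the base of recursions.

It is immediate from the definition that $T(\cB)$ has no infinite branch, that its maximal
nodes are the members of $\cB$, and that any other node $s$ has $s\conc n\in T(\cB)$ for
every $n\in N$ above $s$. So we can define
\[
\rho_\cB(s)=\sup\{\rho_\cB(t)+1:s\sqsubset t\in T(\cB)\},
\]
and the \emph{rank} of $\cB$ is $\rho(\cB)=\rho_\cB(\emptyset)$. For $s\in T(\cB)$, the
family $\cB[s]$ is a barrier of rank $\rho_\cB(s)$ on the part of $N$ above $s$. For
$M\in[N]^\w$, the family $\cB|M$ is a barrier on $M$ with tree $T(\cB)|M$.

\begin{dfn}
The barrier $\{\emptyset\}$ is \emph{uniform}. A barrier $\cB$ of rank $\alpha>0$ is
\emph{uniform} if every $\cB[n]$ is uniform, and the ranks $\rho(\cB[n])$ are all equal to
$\gamma$ when $\alpha=\gamma+1$, and increase to $\alpha$ when $\alpha$ is a limit.
\end{dfn}

Thus a uniform barrier $\cB$ on $N$ satisfies:
\begin{equation}\tag{U}\label{U}
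\text{if $\beta<\rho_\cB(s)$, then $\rho_\cB(s\conc n)\geq\beta$ for almost all $n\in N$.}
\end{equation}

We give $T(\cB)$ the topology it inherits from $2^\w$. The basic neighborhoods of a node
$s$ are the sets
\[
W_k(s)=\{t\in T(\cB):t\cap k=s\},\qquad\text{where } s\subseteq k,
\]
and they consist of end extensions of $s$. Note that $s\conc n\to s$ as $n\to\infty$ for
each node $s\notin\cB$. If $x\subseteq\w$ is in the closure of $T(\cB)$, then every
$x\cap k$ is in $T(\cB)$. As there is no infinite branch, $x$ is finite and belongs to
$T(\cB)$. Hence $T(\cB)$ is a compact metrizable space.

Given $h\in\w^\w$, call $u\subseteq\w$ \emph{$h$-sparse} if $h(m)<n$ for all $m<n$ in $u$.
It is enough to check this for consecutive elements. Every infinite set has an infinite
$h$-sparse subset. The following lemma will be used twice.

\begin{lem}\label{sparse}
Let $\cB$ be a barrier on $N$ and let $G\subseteq T(\cB)$. Suppose that for each
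$s\in G\setminus\cB$ we have $s\conc n\in G$ for almost all $n\in N$. Then there is
$g\in\w^\w$ such that, for every $h\geq^*g$, each $s\in G$ has a neighborhood in $T(\cB)$
whose $h$-sparse members all lie in $G$.
\end{lem}

\begin{proof}
As $m+1$ has finitely many subsets, we can pick $g(m)\geq m$ so that $s\conc n\in G$
whenever $s\in G\setminus\cB$, $s\subseteq m+1$ and $g(m)<n\in N$. Given $h\geq^*g$ and
$s\in G$, take $m$ such that $s\subseteq m+1$ and $h\geq g$ from $m$ on. Let
$t=s\cup\{n_0<\dots<n_l\}$ be an $h$-sparse member of $W_{g(m)+1}(s)$. Then $n_0>g(m)$ and
$n_{i+1}>h(n_i)\geq g(n_i)$ for $i<l$. So when we add $n_0,\dots,n_l$ to $s$ one at a time
we never leave $G$.
\end{proof}

\section{Continuous extensions of infinite dimensional sequences}\label{extensions}

\begin{dfn}[\cite{Six}]
Let $X$ be a space and $\cB$ a barrier on $M$. A map $f:\cB\to X$ \emph{converges} to $x$
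if each neighborhood of $x$ contains $f[\cB|(M\setminus k)]$ for some $k$. For a barrier
$\cB$ on $\w$, the space $X$ is \emph{$\cB$-sequentially compact} if every $f:\cB\to X$
has a convergent restriction $f\rest(\cB|M)$ with $M\in[\w]^\w$. It is
\emph{$\alpha$-sequentially compact} if this holds for all barriers of rank $\alpha$.
\end{dfn}

\begin{thm}\label{extension}
Let $X$ be a sequentially compact space in which every point has a local base of size less
than $\fb$. Let $\cB$ be a barrier on $N$ and $f:\cB\to X$. Then there is $M\in[N]^\w$
such that $f\rest(\cB|M)$ extends to a continuous map $F:T(\cB|M)\to X$. In particular,
$f\rest(\cB|M)$ converges to $F(\emptyset)$.
\end{thm}

\begin{proof}
Put $F=f$ on $\cB$, and list $T(\cB)\setminus\cB$ as $\langle s_\gamma:\gamma<\delta\rangle$,
with $\delta<\w_1$, in nondecreasing order of rank. We define the values $F(s_\gamma)$
together with a $\subseteq^*$-decreasing sequence of sets $N_\gamma\in[N]^\w$. At stage
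$\gamma$ all the values $F(s_\gamma\conc n)$ are already defined. Take an infinite subset
of $N$ almost contained in the countably many earlier sets, shrink it to an infinite
$N_\gamma$ along which $F(s_\gamma\conc n)$ converges, and let $F(s_\gamma)$ be a limit. If
$N'\in[N]^\w$ is almost contained in every $N_\gamma$, then
\[
F(s\conc n)\to F(s)\quad\text{along }n\in N',\qquad\text{for every }
s\in T(\cB)\setminus\cB.
\]

Choose a local base of size less than $\fb$ at each of the countably many points $F(s)$,
and let $\cU$ be their union, so that $|\cU|<\fb$. For $U\in\cU$, the set
$G_U=\{s\in T(\cB|N'):F(s)\in U\}$ satisfies the hypothesis of Lemma~\ref{sparse} for the
barrier $\cB|N'$. Let $g_U$ be the resulting function. Take $h$ with $h\geq^*g_U$ for all
$U\in\cU$, and an infinite $h$-sparse set $M\subseteq N'$. Every node of $T(\cB|M)$ is
$h$-sparse, so each $G_U\cap T(\cB|M)$ is open in $T(\cB|M)$. Therefore $F$ is continuous
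on $T(\cB|M)$. The last assertion is continuity at $\emptyset$, since
$\cB|(M\setminus k)\subseteq W_k(\emptyset)$.
\end{proof}

\section{Examples separating the classes of $\alpha$-sequentially compact spaces}
\label{examples}

We begin with the two ideals that appear in the theorem.

\begin{dfn}
The ideal $\fin^\cC$ on a barrier $\cC$ is defined by recursion on the rank. If
$\cC=\{\emptyset\}$, its only member is the empty family. Otherwise, $S\subseteq\cC$ is in
$\fin^\cC$ if $S[n]\in\fin^{\cC[n]}$ for almost all $n$. The ideal $\cG_c(\cB)$ consists of
the subsets of $\cB$ that contain no $\cB|M$ with $M$ infinite. We write
$\fin^\cC\leq_K\cG_c(\cB)$ if there is $f:\cB\to\cC$ such that $f^{-1}[S]\in\cG_c(\cB)$ for
all $S\in\fin^\cC$.
\end{dfn}

Spelled out, $\fin^\cC\not\leq_K\cG_c(\cB)$ says:
\begin{equation}\tag{K}\label{K}
\text{for every $f:\cB\to\cC$ there is an infinite $M$ with $f[\cB|M]\in\fin^\cC$.}
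\end{equation}

Given $S\subseteq\cC$, call a node $t\in T(\cC)$ \emph{$S$-small} if
$S[t]\in\fin^{\cC[t]}$, and \emph{$S$-large} otherwise. By the definition of the ideal:
\begin{itemize}
\item a node $t\in\cC$ is $S$-small if and only if $t\notin S$;
\item a node $t\notin\cC$ is $S$-small if and only if almost all $t\conc n$ are $S$-small;
\item $S\in\fin^\cC$ if and only if the root $\emptyset$ is $S$-small.
\end{itemize}

The map $b\mapsto\{\min b\}$ shows that \eqref{K} always fails for $\cC=[\w]^1$. So fix a
barrier $\cC\neq[\w]^1$ on $\w$, and take $k$ with $\{k\}\notin\cC$. For $n>k$, the initial
segment of $\{k,n,n+1,\dots\}$ that lies in $\cC$ contains both $k$ and $n$, whence
$\{n\}\notin\cC$. Thus \emph{$\cC$ contains only finitely many singletons}.

Assume $\fb=\fd$. Then there is a dominating family $\{h_\xi:\xi<\fb\}$ such that
\[
h_\xi(n)>n\ \text{ for all $n$},\qquad
h_\xi\circ h_\xi\leq^*h_\eta\ \text{ for $\xi<\eta$}.
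\]
Indeed, list a dominating family in type $\fb$, and choose $h_\eta$ above its $\eta$-th
member and above all earlier $h_\xi\circ h_\xi$. Note that $h_\xi\leq^*h_\eta$ for
$\xi<\eta$. Define
\[
A_\xi=\{c\in\cC:\ h_\xi(m)<n\leq h_\xi(h_\xi(m))\text{ for all consecutive $m<n$ in $c$}\}.
\]

\begin{lem}\label{family}
The sets $A_\xi$ have the following properties.
\begin{enumerate}
\item For all $\xi$ and $k$, only finitely many $c\in A_\xi$ have $\min c<k$.
\item For every $M\in[\w]^\w$ there is $\xi$ such that almost every $m\in M$ is the minimum
of a member of $A_\xi|M$.
\item The sets $A_\xi$ are infinite and pairwise almost disjoint.
\item If $S\in\fin^\cC$, then $S\cap A_\xi$ is finite for all sufficiently large $\xi<\fb$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The initial segments of these $c$ form a finitely branching subtree of $T(\cC)$. It has
no infinite branch, so it is finite by K\"onig's lemma.

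(2) Since the family is dominating, there is $\xi$ such that $M$ meets the interval
$(j,h_\xi(j)]$ for almost all $j$. Taking $j=h_\xi(m)$, we see that for every large
$m\in M$ there is $n\in M$ with $h_\xi(m)<n\leq h_\xi(h_\xi(m))$. Iterating this step from
a large $m\in M$ produces an infinite subset of $M$ with minimum $m$, and its initial
segment in $\cC$ belongs to $A_\xi$.

(3) For $M=\w$ the proof of (2) works for every $\xi$, so $A_\xi$ is infinite. Let
$\xi<\eta$. If $c\in A_\xi\cap A_\eta$ has first two elements $m<n$, then
$h_\eta(m)<n\leq h_\xi(h_\xi(m))$, which is possible for only finitely many $m$. As $\cC$
has finitely many singletons, $A_\xi\cap A_\eta$ is finite by (1).

(4) Apply Lemma~\ref{sparse} to the set of $S$-small nodes, which contains $\emptyset$, to
get a function $g$. For all large $\xi$ we have $h_\xi\geq^*g$. The members of $A_\xi$ are
$h_\xi$-sparse, so those with large enough minimum are $S$-small, that is, not in $S$. Now
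use (1).
\end{proof}

\begin{thm}[$\fb=\fd$]\label{main}
For every barrier $\cC\neq[\w]^1$ there is an almost disjoint family $\cA$ on $\cC$ such
that $\cF(\cA)$ is not $\cC$-sequentially compact, but is $\cB$-sequentially compact for
every barrier $\cB$ with $\fin^\cC\not\leq_K\cG_c(\cB)$.
\end{thm}

\begin{proof}
Let $\cA=\{A_\xi:\xi<\fb\}$. We first show that the inclusion $\cC\to\cF(\cA)$ has no
convergent restriction. Given $M\in[\w]^\w$, take $\xi$ as in Lemma~\ref{family}(2). For
almost every $m\in M$ we have $\{m\}\notin\cC$, so infinitely many members of $\cC|M$ have
minimum $m$. For large $m$ at least one of them is in $A_\xi$, and by
Lemma~\ref{family}(1) only finitely many are. Hence every $\cC|(M\setminus k)$ meets both
the clopen set $K_\xi$ and its complement, and there is no limit.

Now suppose that $\cB$ satisfies \eqref{K}, and let $f:\cB\to\cF(\cA)$. Let
$f':\cB\to\cC$ agree with $f$ wherever $f$ takes a value in $\cC$, and choose an infinite
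$N$ with $S=f'[\cB|N]\in\fin^\cC$. By Lemma~\ref{family}(4), and because the range of $f$
is countable, there is $\xi<\fb$ such that for all $\eta\geq\xi$ the set $S\cap A_\eta$ is
finite and $p_\eta$ is not a value of $f$. Then
\[
Y=S\cup\{p_\eta:\eta<\xi\}\cup\{\infty\}
\]
contains $f[\cB|N]$. For $\eta\geq\xi$, the set $K_\eta\cap Y$ is a finite subset of $\cC$.
It follows that $Y$ is closed, hence sequentially compact. It also follows that a local
base at $\infty$ in $Y$ is obtained by removing finitely many points of $\cC$ and finitely
many $K_\eta$ with $\eta<\xi$, and this base has size less than $\fb$. All other points
have countable local bases. Theorem~\ref{extension}, applied to
$f\rest(\cB|N):\cB|N\to Y$, gives a convergent restriction of $f$.
\end{proof}

It remains to express \eqref{K} in terms of ranks. The next two results are proved in
\textsf{ZFC}. The first adapts the classical argument that a continuous map on a compact
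scattered space does not raise the Cantor--Bendixson rank.

\begin{thm}\label{rank}
If $\cC$ is uniform and $\rho(\cB)<\rho(\cC)$, then $\fin^\cC\not\leq_K\cG_c(\cB)$.
\end{thm}

\begin{proof}
Let $f:\cB\to\cC$. As $T(\cC)$ is compact and metrizable, Theorem~\ref{extension} gives an
infinite $M$ and a continuous $F:T(\cB|M)\to T(\cC)$ extending $f\rest(\cB|M)$. Put
$S=f[\cB|M]$. We show by induction on $\rho_\cC(t)$ that
\begin{center}
every $S$-large $t$ equals $F(s)$ for some $s$ with $\rho_\cB(s)\geq\rho_\cC(t)$.
\end{center}
If $t\in\cC$, then $t\in S$ and $\rho_\cC(t)=0$, so this is clear. Otherwise $t\conc n$ is
$S$-large for all $n$ in some infinite set $I$. For $n\in I$ choose $s_n$ with
$F(s_n)=t\conc n$ and $\rho_\cB(s_n)\geq\rho_\cC(t\conc n)$. By compactness we may shrink
$I$ so that the $s_n$ converge to some $s\in T(\cB|M)$. By continuity, $F(s)=t$. The $s_n$
are distinct, so for almost all $n\in I$ we have $s\sqsubset s_n$, and therefore
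$\rho_\cB(s)>\rho_\cC(t\conc n)$. By \eqref{U} for $\cC$, the ordinal $\rho_\cB(s)$ exceeds
every $\beta<\rho_\cC(t)$. This completes the induction.

No node $s$ has $\rho_\cB(s)\geq\rho(\cC)$. So the root of $T(\cC)$ is $S$-small, which
means that $S\in\fin^\cC$.
\end{proof}

\begin{propo}\label{converse}
If $\cB$ is uniform and $\rho(\cC)\leq\rho(\cB)$, then $\fin^\cC\leq_K\cG_c(\cB)$.
\end{propo}

\begin{proof}
We allow $\cB$ and $\cC$ to be barriers on final segments of $\w$. By induction on
$\rho(\cC)$ we find $f:\cB\to\cC$ such that $f[\cB|M]\notin\fin^\cC$ for every infinite
$M$. If $\cC=\{\emptyset\}$, the constant map works. Otherwise, by \eqref{U} for $\cB$,
each fixed $k$ satisfies $\rho(\cC[k])\leq\rho(\cB[n])$ for almost all $n$. For large $n$,
let $k_n$ be the greatest $k\leq n$ satisfying this inequality, so that $k_n\to\infty$.
Take $f_n:\cB[n]\to\cC[k_n]$ from the inductive hypothesis, and set
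\[
f(\{n\}\cup u)=\{k_n\}\cup f_n(u)\qquad(u\in\cB[n]).
\]
Define $f$ arbitrarily elsewhere. If $M$ is infinite and $S=f[\cB|M]$, then for almost all
$n\in M$ the set $S[k_n]$ contains $f_n[\cB[n]|M]$, which is not in $\fin^{\cC[k_n]}$.
Since $k_n\to\infty$, we get $S\notin\fin^\cC$.
\end{proof}

Together, Theorem~\ref{rank} and Proposition~\ref{converse} give the following.

\begin{coro}
For uniform barriers $\cB$ and $\cC$, we have $\fin^\cC\not\leq_K\cG_c(\cB)$ if and only if
$\rho(\cB)<\rho(\cC)$.\qed
\end{coro}

The space of Theorem~\ref{main} does not depend on $\cB$, so it handles all barriers of
smaller rank at once, uniform or not. For the last statement we use the standard fact that
there is a uniform barrier on $\w$ of each countable rank (see \cite{To} and
\cite[Section 2]{LT}).

\begin{coro}[$\fb=\fd$]
If $\cC$ is a uniform barrier of rank greater than $1$, there is a compact Hausdorff space
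that is not $\cC$-sequentially compact but is $\cB$-sequentially compact for every barrier
$\cB$ with $\rho(\cB)<\rho(\cC)$. In particular, for every $1<\alpha<\w_1$ there is a
compact Hausdorff space that is $\beta$-sequentially compact for all $1\leq\beta<\alpha$
and is not $\alpha$-sequentially compact.
\end{coro}

\begin{proof}
Combine Theorems~\ref{main} and~\ref{rank}.
\end{proof}

Our construction needs a family that is both dominating and well ordered by $\leq^*$, so it
does not settle the following question.

\begin{que}
Does the last corollary hold in \textsf{ZFC}?
\end{que}

\end{document}
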